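# Sharp dimension dependence in the Poincaré–Korn inequality for convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recently proved Kannan–Lovász–Simonovits (KLS) conjecture bounds the Poincaré constant of an isotropic log-concave measure independently of the dimension. We ask whether the same holds for the Poincaré–Korn inequality, which controls the distance from a vector field to the rigid motions by the symmetric part of its Jacobian. The answer is negative. The largest Poincaré–Korn constant of an isotropic convex body in $\mathbb R^n$ has order exactly $n^2$. For isotropic log-concave measures there is no uniform bound even in the plane, and in $\mathbb R^3$ the inequality can fail altogether. A dimension-free bound remains impossible when the symmetric part of the Jacobian is bounded pointwise. In contrast, we prove one for isotropic product measures, assuming only a Poincaré inequality for each one-dimensional factor.

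**Key words.** Korn inequality, Poincaré inequality, vector-valued functions, log-concave measure, isotropic convex body, ANOVA decomposition.

**AMS subject classifications.** 26D10, 52A23, 60E15, 74B05.

## 1. Introduction

In linear elasticity and kinetic theory one often has to estimate a vector field knowing only its *strain*, the symmetric part of its Jacobian. The fields with zero strain are the infinitesimal rigid motions. Korn-type inequalities make this quantitative: a field with small strain is close to a rigid motion. Their constants enter stability estimates and rates of convergence to equilibrium [7, 11], so it matters how they depend on the geometry and on the dimension.

For the full gradient, the dependence on the dimension is now understood. Kannan, Lovász and Simonovits [12] conjectured that the Poincaré constant of a log-concave measure is at most a universal multiple of the largest eigenvalue of its covariance matrix. This was proved in [1, 2, 17], and a short proof with an explicit constant appears in [16]. Applied to each component, the result covers vector fields as well, provided that the whole Jacobian is controlled.

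Korn's inequality on bounded domains is classical; see [11, 13]. Weighted versions were established by Carrapatoso, Dolbeault, Hérau, Mischler and Mouhot [4] for measures $e^{-V}dx$ that satisfy a Poincaré inequality and a growth condition on the Hessian of $V$. Their constants for the standard Gaussian measure do not depend on the dimension. Courtade and Fathi [6] showed that the Gaussian measure is optimal for the Poincaré–Korn inequality under moment constraints. For convex bodies, Kook and Vempala [14] recently bounded the closely related Babuška–Aziz constant by a multiple of $n^2$ times the ratio of the Poincaré constant to the squared inradius.

These results leave a basic question unanswered: does the KLS theorem remain true when the gradient is replaced by the strain? For isotropic convex bodies they place the worst constant between order $1$ and order $n^2$. To our knowledge, its true order has not been determined.

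### 1.1. Contribution

We answer this question. Writing $S(v)$ for the strain of $v$ and $\mathcal R$ for the space of rigid motions, we study the least constant $C_{PK}(\mu)$ such that

$$
\min_{r\in\mathcal R}\int |v-r|^2\,d\mu\;\le\; C_{PK}(\mu)\int |S(v)|^2\,d\mu \tag{1.1}
$$

for all vector fields $v$. Our results are the following.

- The supremum of $C_{PK}$ over isotropic convex bodies in $\mathbb R^n$ has order $n^2$ (Theorem 2.4).
- The supremum over isotropic log-concave measures on $\mathbb R^2$ is infinite, and some log-concave measure on $\mathbb R^3$ has $C_{PK}=\infty$ (Theorem 2.5).
- An isotropic product of one-dimensional measures with Poincaré constants at most $P$ has $C_{PK}\le 6P^2$ in every dimension (Theorem 3.1).
- Under an isotropic log-concave measure, a field with $|S(v)|\le1$ pointwise can be at distance of order $\log n$ from $\mathcal R$ (Theorem 4.1).

The upper bound of order $n^2$ is a consequence of [14] and the KLS theorem, and we include a proof for completeness. The lower bounds and the product inequality are new. We do not optimize numerical constants, and we do not know whether the rate $\log n$ is sharp.

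Our test fields are the Kirchhoff–Love bending displacements of plate theory [5], which are well known to produce large Korn constants in thin domains. An isotropic body is never thin as a whole, and a sharp corner alone is not enough to make (1.1) deteriorate. The point of the construction is to place a thin region of *unit length* far out in an exponential tail, where it has almost no effect on the covariance.

Section 2 contains the results for convex bodies and log-concave measures. Section 3 treats product measures, and Section 4 treats fields with bounded strain. Section 5 works out some analytical examples. The proofs are collected in Appendix A.

## 2. Approximation of vector fields by rigid motions

Let $n\ge2$, and let $\mu$ be a probability measure on $\mathbb R^n$ with a density and with finite moments of all orders. We write $\mathbb E$ for integration against $\mu$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the norm of $L^2(\mu)$. The letters $c,C$ denote positive universal constants.

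The measure $\mu$ is *isotropic* if it has mean zero and identity covariance. It is *unconditional* if it is invariant under a change of sign of any coordinate. A convex body is identified with its uniform probability measure.

Test functions and test fields are continuously differentiable and belong to $L^2(\mu)$ together with their derivatives. For a field $v:\mathbb R^n\to\mathbb R^n$ with Jacobian $Dv=(\partial_jv_i)_{i,j}$, we set

$$
S(v)=\tfrac12(Dv+Dv^T),\qquad A(v)=\tfrac12(Dv-Dv^T).
$$

The space of rigid motions is

$$
\mathcal R=\{x\mapsto Bx+b:\ B^T=-B,\ b\in\mathbb R^n\}.
$$

### 2.1. Poincaré, Korn and Poincaré–Korn constants

Besides $C_{PK}(\mu)$, we use the least constants $C_P(\mu)$ and $C_K(\mu)$ in

$$
\operatorname{Var}(f)\le C_P(\mu)\|\nabla f\|^2,
\qquad
\min_{B^T=-B}\|Dv-B\|^2\le C_K(\mu)\|S(v)\|^2 .
$$

The KLS theorem states that there is a universal $\kappa$ such that every log-concave probability measure $\nu$ satisfies

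$$
C_P(\nu)\le\kappa\,\|\operatorname{Cov}(\nu)\|_{\rm op}. \tag{2.1}
$$

One can take $\kappa=161$, by [16, Theorem 1] and a linear change of variables. The next proposition, proved in Appendix A.1, relates the three constants.

**Proposition 2.1.** *Let $\mu$ be isotropic, and let $\gamma$ be the standard Gaussian measure on $\mathbb R$. Then*

$$
1\le C_{PK}(\mu)\le C_P(\mu)\,C_K(\mu),
\qquad
C_P(\mu)\le C_{PK}(\mu\otimes\gamma).
$$

By the last inequality, a universal bound on $C_{PK}$ over isotropic log-concave measures would have been a strengthening of the KLS theorem.

### 2.2. Bending-based lower bound

For any function $w$ of one variable, the planar field $(x,y)\mapsto(w(y),-xw'(y))$ has a single nonzero strain entry, namely $-xw''(y)$. This entry is small wherever the support of the measure is narrow in the $x$ direction. The following proposition applies this observation near the tips of a rhombus. See Appendix A.2 for the proof.

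**Proposition 2.2.** *Consider an unconditional probability measure on $\mathbb R^n$ whose first two coordinates $(x,y)$ have joint density proportional to*

$$
\rho(|y|)\,\mathbf 1\{|x|+|y|/R\le1\},
$$

*where $\rho$ is positive and nonincreasing on $[0,R]$. Let $\sigma^2$ be the variance of $y$, and let $0<\ell\le R/2$ satisfy $\rho(R-\ell)\le e\,\rho(R)$. Then the isotropic measure $\mu$ obtained by rescaling each coordinate satisfies*

$$
C_{PK}(\mu)\ge\frac{\ell^2R^2}{1400\,\sigma^4},
\qquad
C_K(\mu)\ge\frac{R^2}{62\,\sigma^2}. \tag{2.2}
$$

The first bound reflects two competing requirements. The weight $\rho$ must decay quickly enough to keep $\sigma$ small, yet slowly enough near the tip to keep $\ell$ large. Exponential decay meets both.

### 2.3. The sharp order for convex bodies

The next proposition gives the matching upper bound. Its proof, in Appendix A.3, follows the same route as the estimate of [14], through a Poincaré inequality whose weight vanishes at the boundary.

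**Proposition 2.3.** *Every isotropic convex body $K\subset\mathbb R^n$ satisfies*

$$
C_K(K)\le 1+4\bigl(1+4(2+\sqrt\kappa)(n+1)\bigr)^2 .
$$

**Theorem 2.4.** *For every $n\ge2$,*

$$
c\,n^2\;\le\;\sup_K C_{PK}(K)\;\le\;C\,n^2,
$$

*where the supremum is over isotropic convex bodies in $\mathbb R^n$. The same bounds hold when the supremum is restricted to unconditional polytopes.*

The lower bound, proved in Appendix A.4, is attained by the isotropic rescaling of

$$
K_n=\Bigl\{(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}:\ 
|x|+\frac{|y|}{n}\le1,\ \ \max_j|z_j|+\frac{|y|}{2n}\le1\Bigr\}. \tag{2.3}
$$

The variables $z$ serve only to give $y$ an approximately exponential law. The two constraints close up at different values of $|y|$, so this law is still approximately exponential where the width in $x$ vanishes.

### 2.4. Log-concave measures

For a general log-concave measure, the length of an exponential tail is no longer limited by the dimension. This leads to a stronger conclusion, proved in Appendix A.5.

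**Theorem 2.5.**

1. *The supremum of $C_{PK}$ over isotropic, unconditional, log-concave measures on $\mathbb R^2$ is infinite.*
2. *The log-concave probability measure on $\mathbb R^3$ with density proportional to*
$$
e^{-z}\,\mathbf 1\{z>0,\ |x|+y^2/z\le1\}
$$
*has $C_{PK}=\infty$, as do all its invertible affine images.*

In particular, a Poincaré inequality does not imply a Poincaré–Korn inequality, even under log-concavity.

## 3. Contrast with product measures

The scalar Poincaré inequality passes to products by applying it to one coordinate at a time. That argument is not available for (1.1), because the strain does not control $\partial_jv_i$ when $i\ne j$. Nevertheless, independence is enough for a dimension-free bound.

**Theorem 3.1.** *Let $\mu=\mu_1\otimes\cdots\otimes\mu_n$, where each $\mu_i$ is a probability measure on $\mathbb R$ with mean zero, variance one and $C_P(\mu_i)\le P$. Then*

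$$
C_{PK}(\mu)\le 6P^2 .
$$

Neither log-concavity nor smoothness of the densities is required. The proof, in Appendix A.6, integrates each component $v_i$ once in its own variable. The strain then controls pairwise sums of the ANOVA components of these primitives. Pairwise sums determine three or more terms, but not two, and the remaining freedom produces exactly the rotations.

Isotropic log-concave measures on the line have Poincaré constant at most $12$ [3]. Theorem 3.1 therefore gives a universal bound for their products, whereas by Theorem 2.5 two dependent coordinates already rule one out.

## 4. Connection with concentration of measure

For log-concave measures, the Poincaré constant is equivalent up to universal factors to the largest variance of a $1$-Lipschitz function [15]. The corresponding question for the strain is whether the pointwise bound $|S(v)|\le1$ keeps $v$ within a universal distance of $\mathcal R$.

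The fields of Section 2 do not answer this question, since they live on sets of exponentially small measure. However, among many independent copies of the planar example, a typical sample has many copies in their tips. Appendix A.7 uses this to prove the following.

**Theorem 4.1.** *For all sufficiently large $n$, there are an isotropic unconditional log-concave measure $\mu$ on $\mathbb R^n$ and a test field $v$ such that*

$$
|S(v)|\le1\ \text{ on the support of }\mu,
\qquad
\min_{r\in\mathcal R}\|v-r\|\ge c\log n .
$$

For comparison, (2.1) shows that $|Dv|\le 1$ implies $\|v-\mathbb Ev\|\le\sqrt\kappa$.

## 5. Illustrations

### 5.1. Three weights on the rhombus

We compare the two bounds in (2.2) for three planar measures, with $R\ge2$.

**Constant weight.** For $\rho=1$ we have $\sigma^2=R^2/6$ and may take $\ell=R/2$. Both bounds are independent of $R$, as they must be, since the rescaled rhombus is a square.

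**Gaussian weight.** For $\rho(s)=e^{-s^2/2}$ we have $\sigma^2\le1$ and may take $\ell=1/R$. Then $C_K\ge R^2/62$, but the lower bound for $C_{PK}$ stays of order one. The tip rotates easily, yet the rotating part is too short to produce a large displacement.

**Exponential weight.** For $\rho(s)=e^{-s}$ we have $\sigma^2\le2$ and may take $\ell=1$. Both constants are now at least of order $R^2$.

### 5.2. Two product measures

For the isotropic cube $[-\sqrt3,\sqrt3]^n$ we have $P=12/\pi^2$. Theorem 3.1 gives $C_{PK}\le864/\pi^4<9$ in every dimension.

For a product of centered exponential laws of variance one we have $P=4$, so $C_{PK}\le96$. For a lower bound, take

$$
v(x)=\bigl(e^{\theta x_2},\,-\theta x_1e^{\theta x_2},\,0,\dots,0\bigr),\qquad 0<\theta<\tfrac12 .
$$

Then $\|S(v)\|^2=\theta^4\|v_1\|^2$. As $\theta\uparrow1/2$, the norm $\|v_1\|$ diverges, while the projection of $v_1$ onto the affine functions stays bounded. Hence $C_{PK}\ge16=P^2$, and Theorem 3.1 is accurate to within a factor $6$ in this example.

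## 6. Conclusions

We have shown that the dimension-free Poincaré inequality for isotropic log-concave measures does not extend to the strain. For convex bodies the worst constant has order $n^2$, and for log-concave measures it can be infinite. The obstruction is a thin region in an exponential tail. It disappears when the coordinates are independent.

Two questions remain. The first is whether the distance in Theorem 4.1 is always at most a power of $\log n$. The second is whether isotropy together with a uniform positive lower bound on the Hessian of the potential implies a dimension-free Poincaré–Korn inequality. The Gaussian weight in Section 5.1 is exactly borderline for our construction.

## Appendix A. Proofs

### A.1. Proof of Proposition 2.1

The field $v(x)=x$ is orthogonal to $\mathcal R$ and satisfies $\|v\|^2=\|S(v)\|^2=n$. Hence $C_{PK}\ge1$. Applying the Poincaré inequality to each component of $v-Bx$ and minimizing over skew-symmetric $B$ gives $C_{PK}\le C_PC_K$.

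For the last claim, let $f$ be a test function and put $v(x,t)=(0,f(x))$ on $\mathbb R^n\times\mathbb R$. Then $|S(v)|^2=\frac12|\nabla f|^2$. A rigid motion has the form $r(x,t)=(Bx+tq+b,\,-q\cdot x+b_0)$. By independence and isotropy,

$$
\|v-r\|^2\ge|q|^2+\|f+q\cdot x-b_0\|^2\ge\tfrac12\|f-b_0\|^2\ge\tfrac12\operatorname{Var}(f).
$$

Inequality (1.1) for $\mu\otimes\gamma$ now gives $\operatorname{Var}(f)\le C_{PK}(\mu\otimes\gamma)\|\nabla f\|^2$. $\square$

### A.2. Proof of Proposition 2.2

The density of $|y|$ is proportional to $\rho(s)(1-s/R)$. Since $\rho$ is nonincreasing, $|y|$ is stochastically smaller than it is for $\rho=1$. Put $a^2=\mathbb Ex^2$ and $T=\{|y|>R-\ell\}$, and let $p$ be the probability of $T$. Comparison with $\rho=1$ gives

$$
a^2=\tfrac13\,\mathbb E(1-|y|/R)^2\ge\tfrac16,
\qquad
p\le(\ell/R)^2\le\tfrac14 .
$$

Let $t=(|y|-R+\ell)_+/\ell$ and $w(y)=t^3$. Conditionally on $T$, the variable $t$ has density at least $2(1-t)/e$ on $[0,1]$, by the choice of $\ell$. Therefore

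$$
\mathbb Ew^2\ge\frac{p}{28e},
\qquad
\mathbb E(w')^2=\frac{9}{\ell^2}\,\mathbb Et^4\ge\frac{3p}{5e\,\ell^2}. \tag{A.1}
$$

The first two isotropic coordinates are $\xi_1=x/a$ and $\xi_2=y/\sigma$. As a function of $\xi$, define

$$
u=\bigl(a\,w(y),\,-\sigma x\,w'(y),\,0,\dots,0\bigr). \tag{A.2}
$$

We have $\partial_{\xi_2}u_1=-\partial_{\xi_1}u_2=a\sigma w'$, so the only nonzero entry of $S(u)$ is $-\sigma^2xw''$. On $T$ we have $|x|\le\ell(1-t)/R$ and $w''=6t/\ell^2$. Since $t(1-t)\le1/4$,

$$
|S(u)|\le\frac{3\sigma^2}{2\ell R}\,\mathbf 1_T. \tag{A.3}
$$

The function $u_1$ is even in every coordinate, so it is orthogonal to all linear functions. Moreover $(\mathbb Ew)^2\le p\,\mathbb Ew^2$, because $w$ vanishes outside $T$. Thus

$$
\min_{r\in\mathcal R}\|u-r\|^2\ge a^2\operatorname{Var}(w)\ge\frac16\cdot\frac34\cdot\frac{p}{28e}.
$$

By (A.3), $\|S(u)\|^2\le9\sigma^4p/(4\ell^2R^2)$. Dividing gives $C_{PK}\ge\ell^2R^2/(504e\,\sigma^4)$, and $504e<1400$.

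Finally, $w'$ is odd and has mean zero. Hence $\|Du-B\|^2\ge a^2\sigma^2\,\mathbb E(w')^2$ for every constant matrix $B$. With (A.1) and (A.3), this gives $C_K\ge2R^2/(45e\,\sigma^2)\ge R^2/(62\sigma^2)$. $\square$

### A.3. Proof of Proposition 2.3

An isotropic convex body contains the centered unit ball and is contained in the centered ball of radius $n+1$ [12, Theorem 4.1]. Let $|x|_K$ be the gauge of $K$, and set $\delta(x)=1-|x|_K$. This function is concave and $1$-Lipschitz, and it vanishes on $\partial K$. Put $W=(2+\sqrt\kappa)(n+1)$.

**Step 1: a weighted Poincaré inequality.** We claim that every $g$ that is $C^1$ near $K$ satisfies

$$
\operatorname{Var}(g)^{1/2}\le W\,\|\delta\nabla g\|. \tag{A.4}
$$

Let $\nu$ be the probability measure proportional to $\delta^2\mu$, which is log-concave. Under both $\mu$ and $\nu$, the variables $|x|_K$ and $x/|x|_K$ are independent. The second has the same law under both measures, and the first is stochastically smaller under $\nu$. Hence $\operatorname{Cov}(\nu)\preceq I$, and $C_P(\nu)\le\kappa$ by (2.1). After subtracting from $g$ its mean under $\nu$, we have $\|\delta g\|\le\sqrt\kappa\,\|\delta\nabla g\|$.

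By homogeneity of the gauge, $\operatorname{div}(\delta x)=(n+1)\delta-1$ almost everywhere. Integrating $\operatorname{div}(g^2\delta x)$ over $K$ gives

$$
\|g\|^2=(n+1)\,\mathbb E(\delta g^2)+2\,\mathbb E(g\,\delta\,x\cdot\nabla g)
\le(n+1)\,\|g\|\,\bigl(\|\delta g\|+2\|\delta\nabla g\|\bigr).
$$

This proves (A.4).

The inequality extends to any $g\in L^2(\mu)$ that is smooth only in the interior of $K$. Indeed, the functions $g_s(x)=g(sx)$ converge to $g$ in $L^2(\mu)$ as $s\uparrow1$, and $\delta(x)\le\delta(sx)$ gives $\|\delta\nabla g_s\|^2\le s^{2-n}\|\delta\nabla g\|^2$.

**Step 2: a Nečas inequality.** For $g\in L^2(\mu)$, define the seminorm

$$
N(g)=\sup\{\mathbb E(g\operatorname{div}\phi):\ \phi\in H^1_0(K;\mathbb R^n),\ \|D\phi\|\le1\}.
$$

For $\phi\in H^1_0(K;\mathbb R^n)$, two integrations by parts give

$$
\|\operatorname{div}\phi\|^2=\sum_{i,j}\mathbb E(\partial_i\phi_j\,\partial_j\phi_i)\le\|D\phi\|^2. \tag{A.5}
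$$

In particular $N(g)\le\|g\|$.

Write $g=g_0+h$, where $g_0$ is the orthogonal projection of $g$ onto the closure of $\{\Delta\psi:\psi\in C_c^\infty(\operatorname{int}K)\}$. By Weyl's lemma, $h$ is harmonic. Taking $\phi=\nabla\psi$, for which $\|D\phi\|=\|\Delta\psi\|$, shows that $\|g_0\|\le N(g)$. Consequently $N(h)\le2N(g)$.

Let $\eta=(\delta-\varepsilon)_+$ and $\phi=\eta^2\nabla h$. Each $\partial_ih$ is harmonic, so the last term in

$$
|\nabla(\eta^2\partial_ih)|^2=(\partial_ih)^2\,|\nabla(\eta^2)|^2+\nabla\partial_ih\cdot\nabla(\eta^4\partial_ih)
$$

has integral zero. Hence $\|D\phi\|\le2\|\eta\nabla h\|$, and

$$
\|\eta\nabla h\|^2=-\mathbb E(h\operatorname{div}\phi)\le2N(h)\,\|\eta\nabla h\|.
$$

Letting $\varepsilon\downarrow0$ gives $\|\delta\nabla h\|\le4N(g)$. Applying (A.4) to $h$, we obtain

$$
\operatorname{Var}(g)^{1/2}\le(1+4W)\,N(g). \tag{A.6}
$$

**Step 3: Korn's inequality.** Write $S=S(v)$ and $A=A(v)$. In the sense of distributions,

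$$
\partial_kA_{ij}=\partial_jS_{ik}-\partial_iS_{jk}.
$$

Let $\phi^{ij}=-\phi^{ji}$ be smooth vector fields compactly supported in the interior of $K$. Then

$$
\sum_{i,j}\mathbb E(A_{ij}\operatorname{div}\phi^{ij})
=2\sum_{i,k}\mathbb E\Bigl(S_{ik}\sum_j\partial_j\phi^{ij}_k\Bigr)
\le2\|S\|\Bigl(\sum_{i,j}\|D\phi^{ij}\|^2\Bigr)^{1/2}.
$$

In the last step we applied (A.5) to the field $(\phi^{ij}_k)_j$ for each fixed $i$ and $k$. Optimizing over the $\phi^{ij}$ gives $\sum_{i,j}N(A_{ij})^2\le4\|S\|^2$. By (A.6),

$$
\|Dv-\mathbb EA\|^2=\|S\|^2+\sum_{i,j}\operatorname{Var}(A_{ij})\le\bigl(1+4(1+4W)^2\bigr)\|S\|^2 . \qquad\square
$$

### A.4. Proof of Theorem 2.4

The upper bound follows from Propositions 2.1 and 2.3 and from (2.1). For $n\le3$, the lower bound follows from $C_{PK}\ge1$.

Let $n\ge4$. The unconditional polytope (2.3) satisfies the assumptions of Proposition 2.2 with $R=n$ and $\rho(s)=(1-s/(2n))^{n-2}$. On $[0,n]$,

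$$
\frac14\le-(\log\rho)'(s)=\frac{n-2}{2n-s}\le1 .
$$

The right-hand inequality allows $\ell=1$. The left-hand inequality shows that $|y|$ is stochastically smaller than an exponential variable of rate $1/4$, so $\sigma^2\le32$. By (2.2), the isotropic rescaling of $K_n$ has $C_{PK}\ge n^2/(1400\cdot32^2)$. $\square$

### A.5. Proof of Theorem 2.5

For the first claim, apply Proposition 2.2 with $n=2$, $R\ge2$, $\rho(s)=e^{-s}$ and $\ell=1$. Since $\sigma^2\le2$, we get $C_{PK}\ge R^2/5600$, which is unbounded in $R$.

The measure in the second claim is log-concave because $y^2/z$ is convex on $\{z>0\}$. Fix a smooth function $\chi$ supported in $[-1,1]^2$ and equal to one near the origin. Set

$$
w_R(y,z)=\chi(y-R,\,z-R^2),
\qquad
v_R=\bigl(w_R,\,-x\,\partial_yw_R,\,-x\,\partial_zw_R\bigr).
$$

Then $|S(v_R)|=|x|\,|D^2w_R|$.

Above the point $(y,z)=(R+s,R^2+t)$, the variable $x$ ranges over an interval of half-length

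$$
h_R(s,t)=\frac{(t-2Rs-s^2)_+}{R^2+t}.
$$

As $R\to\infty$, the function $R\,h_R$ converges to $2(-s)_+$ uniformly on $[-1,1]^2$. Hence, for some $c_\chi>0$,

$$
\|w_R\|^2\sim c_\chi\,e^{-R^2}R^{-1},
\qquad
\|S(v_R)\|^2=O\bigl(e^{-R^2}R^{-3}\bigr).
$$

The measure of the support of $w_R$ tends to zero. By Cauchy–Schwarz, the inner product of $w_R$ with any fixed element of $L^2(\mu)$ is therefore $o(\|w_R\|)$. The same holds for the norm of its projection onto the four-dimensional space of affine functions. It follows that

$$
\min_{r\in\mathcal R}\|v_R-r\|^2\ge(1-o(1))\,\|w_R\|^2,
$$

and so $C_{PK}=\infty$.

Finally, under an invertible change of variables $\xi\mapsto M\xi+m$, the field $\xi\mapsto M^Tv(M\xi+m)$ has strain $M^TS(v)M$. This correspondence maps $\mathcal R$ onto itself, so finiteness of $C_{PK}$ is an affine invariant. $\square$

### A.6. Proof of Theorem 3.1

Using cutoffs, we may assume that $v$ has compact support. Write $S=S(v)$. Let $E_i$ denote integration in $x_i$ against $\mu_i$, and let $Q_i=\mathrm{Id}-E_i$. Define the centered primitive

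$$
I_ig=Q_i\int_0^{x_i}g(x_1,\dots,t,\dots,x_n)\,dt .
$$

Operators with different indices commute. We have $I_i\partial_ig=Q_ig$, and $I_ig=x_ig$ when $g$ does not depend on $x_i$. The Poincaré inequality in the variable $x_i$ gives $\|I_ig\|^2\le P\|g\|^2$.

For $i\ne j$, put

$$
b_i=E_iv_i,\qquad p_i=I_iv_i,\qquad q_i=I_iI_iS_{ii},\qquad s_{ij}=2I_iI_jS_{ij}.
$$

Since $v_i=b_i+I_iS_{ii}$, we have

$$
p_i=x_ib_i+q_i,\qquad s_{ij}=Q_jp_i+Q_ip_j,
$$

and

$$
\|q_i\|^2\le P^2\|S_{ii}\|^2,\qquad\|s_{ij}\|^2\le4P^2\|S_{ij}\|^2. \tag{A.7}
$$

We use the orthogonal ANOVA decomposition $g=\sum_Ug^U$ [8, 10], where $U\subset\{1,\dots,n\}$ and

$$
g^U=\prod_{i\in U}Q_i\prod_{i\notin U}E_i\,g .
$$

For distinct $i,j\in U$, the identities above become

$$
p_i^U=x_i\,b_i^{U\setminus\{i\}}+q_i^U,\qquad s_{ij}^U=p_i^U+p_j^U. \tag{A.8}
$$

Note that $\|x_i\,b_i^{U\setminus\{i\}}\|=\|b_i^{U\setminus\{i\}}\|$, because $\mu_i$ has second moment one.

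**Sets with $|U|\ge3$.** Expanding the squares gives

$$
\sum_{\substack{i<j\\ i,j\in U}}\|p_i^U+p_j^U\|^2
=(|U|-2)\sum_{i\in U}\|p_i^U\|^2+\Bigl\|\sum_{i\in U}p_i^U\Bigr\|^2
\ge\sum_{i\in U}\|p_i^U\|^2 .
$$

Together with (A.8), this yields

$$
\sum_{i\in U}\|b_i^{U\setminus\{i\}}\|^2\le2\sum_{\substack{i<j\\ i,j\in U}}\|s_{ij}^U\|^2+2\sum_{i\in U}\|q_i^U\|^2. \tag{A.9}
$$

**Sets $U=\{i,j\}$.** Write $b_i^{\{j\}}=c_{ij}x_j+\beta_{ij}(x_j)$, where $\beta_{ij}$ is orthogonal to $1$ and to $x_j$. By (A.8),

$$
(c_{ij}+c_{ji})\,x_ix_j+x_i\beta_{ij}(x_j)+x_j\beta_{ji}(x_i)=s_{ij}^U-q_i^U-q_j^U .
$$

The three terms on the left are orthogonal. Set $B_{ij}=(c_{ij}-c_{ji})/2$ and $B_{ii}=0$. Then

$$
\begin{aligned}
\|b_i^{\{j\}}-B_{ij}x_j\|^2+\|b_j^{\{i\}}-B_{ji}x_i\|^2
&=\tfrac12(c_{ij}+c_{ji})^2+\|\beta_{ij}\|^2+\|\beta_{ji}\|^2\\
&\le3\bigl(\|s_{ij}^U\|^2+\|q_i^U\|^2+\|q_j^U\|^2\bigr).
\end{aligned} \tag{A.10}
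$$

**Summation.** Let $r(x)=Bx+\mathbb Ev$, which belongs to $\mathcal R$. The function $b_i-r_i$ has mean zero and does not depend on $x_i$. In particular it is orthogonal to $v_i-b_i=I_iS_{ii}$. Summing (A.9) and (A.10) over $U$ and using (A.7), we find

$$
\begin{aligned}
\|v-r\|^2
&\le\sum_i\|I_iS_{ii}\|^2+3\sum_i\|q_i\|^2+3\sum_{i<j}\|s_{ij}\|^2\\
&\le(P+3P^2)\sum_i\|S_{ii}\|^2+12P^2\sum_{i<j}\|S_{ij}\|^2 .
\end{aligned}
$$

Since $\mu_i$ has variance one, $P\ge1$. The right-hand side is therefore at most $6P^2\|S\|^2$. $\square$

### A.7. Proof of Theorem 4.1

Let $R=\frac12\log n$ and $m=\lfloor n/2\rfloor$. Let $\nu$ be the isotropic planar measure of Proposition 2.2 with $\rho(s)=e^{-s}$ and $\ell=1$. We keep the notation $a,\sigma,T,p,w,u$ of Appendix A.2. Since $a\le1$ and $\sigma^2\le2$, equations (A.2) and (A.3) give

$$
|u|\le C\,\mathbf 1_T,\qquad|S(u)|\le\frac CR\,\mathbf 1_T
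$$

on the support of $\nu$. Integrating the density of $|y|$, which is proportional to $e^{-s}(1-s/R)$, also gives

$$
p\ge\frac{e^{-R}}{2R},\qquad\nu(|y|>R-2)\le4e^2p\le30p .
$$

In particular, $M=mp$ satisfies $M\ge R^2\ge1$ for large $n$.

Let $\mu=\nu^{\otimes m}$, with blocks $\xi^1,\dots,\xi^m\in\mathbb R^2$, and put $y_k=\sigma\xi^k_2$. If $n$ is odd, append an independent isotropic uniform coordinate and give the field below a zero last component.

Choose a smooth even function $\vartheta$ with values in $[0,1]$ and $|\vartheta'|\le2$, equal to one for $|y|\ge R-1$ and to zero for $|y|\le R-2$. Define

$$
\Lambda=\frac1M\sum_{k=1}^m\vartheta(y_k)^2,
\qquad
F=\frac1{\sqrt M}\bigl(u(\xi^1),\dots,u(\xi^m)\bigr).
$$

Then $\mathbb E\Lambda\le30$. On the support of $\mu$,

$$
|F|^2\le C\Lambda,\qquad|S(F)|^2\le\frac{C\Lambda}{R^2},\qquad|\nabla\Lambda|^2\le\frac{C\Lambda}{M}.
$$

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to one on $[0,61]$ and to zero on $[62,\infty)$. Put $v_0=\zeta(\Lambda)F$. Since $M\ge R^2$,

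$$
|S(v_0)|\le\zeta(\Lambda)\,|S(F)|+|\zeta'(\Lambda)|\,|\nabla\Lambda|\,|F|\le\frac CR. \tag{A.11}
$$

The first component of the $k$th block of $v_0$ is $g_k=aM^{-1/2}\zeta(\Lambda)\,w(y_k)$. It is even in every coordinate and vanishes outside a set of measure $p\le1/4$. Its squared distance to the affine functions is therefore $\operatorname{Var}(g_k)\ge\frac34\mathbb Eg_k^2$.

The $k$th term of $\Lambda$ is at most one. The sum of the other terms is independent of $y_k$, and by Markov's inequality it is at most $60$ with probability at least $1/2$. On that event $\zeta(\Lambda)=1$. Using (A.1), we obtain

$$
\mathbb Eg_k^2\ge\frac{a^2\,\mathbb Ew^2}{2M}\ge\frac cm .
$$

Summing over $k$ gives $\min_{r\in\mathcal R}\|v_0-r\|^2\ge c$. With $C$ as in (A.11), the field $v=(R/C)\,v_0$ has the required properties. $\square$
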